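\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.65cm]{geometry}
\usepackage{amssymb,mathtools}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Planarity of Katsura-Exel-Pardo limit spaces]{Planarity of the limit spaces of Katsura-Exel-Pardo self-similar actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which pairs of integer matrices $A$, $B$ define a Katsura-Exel-Pardo action whose limit space embeds in the plane. Hume and Whittaker found an embedding when the action is regular and $B$ has entries $0$ and $1$; we place no restriction on the pair. We characterise when the limit space is Hausdorff, and prove that its components are then points, circles and solenoids. Planarity is decided by a further condition on the prime factors of the ratios $B_{ij}/A_{ij}$ along paths. For contracting actions this is the only condition, and checking it is a finite task. It can fail even when every component is a circle.
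\end{abstract}

\maketitle

\section{Introduction}

Nekrashevych's limit space \cite{Nek} turns the recursion defining a self-similar action into a compact space with a self-map. The best known limit spaces are Julia sets, which come with an embedding in the sphere. In general there is no ambient surface, and one would like to tell from the recursion whether the space can be drawn in the plane.

We settle this question for all Katsura-Exel-Pardo actions (KEP-actions). These are the self-similar actions that Exel and Pardo \cite{EP} attached to the pairs of integer matrices $A$, $B$ used by Katsura \cite{Kat} to model Kirchberg algebras.

Putnam asked when the spaces underlying his binary factors of shifts of finite type are planar \cite[Question~7.10]{Put}. Hume and Whittaker answered this by realising them as limit spaces of KEP-actions. They proved that if a KEP-action is regular and $B\in M_N(\{0,1\})$, then the components of its limit space are points and circles \cite[Theorem~6.6]{HW}, and the limit space embeds in the plane \cite[Theorem~7.1]{HW}. They also observed that their description breaks down for $A=(3)$ and $B=(2)$. We know of no stronger result on the topology of these spaces. The recent work of Aakre and Szak\'acs \cite{AS} treats general pairs, but concerns simplicity of the associated algebras.

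Our main result, Theorem~\ref{thm:main}, is a necessary and sufficient condition for planarity. For contracting actions it reads as follows. Draw an edge from $i$ to $j$ when $B_{ij}\neq0$, and let $\beta(w)$ be the product of the ratios $B_{ij}/A_{ij}$ along a path $w$. Keep only the vertices that lie on a path between two cycles, possibly equal, with $|\beta|<1$. The limit space is planar if and only if the remaining graph has the following property.
\begin{quote}
For each simple cycle $\gamma$ and each prime $p$ not dividing the denominator of $\beta(\gamma)$, there is a vertex $i$ of $\gamma$ such that $p$ does not divide the numerator of $\beta(w)$ for any path $w$ ending at $i$.
\end{quote}
Regularity plays no role. For instance, when $B\in M_N(\{-1,0,1\})$ the limit space is planar precisely when the action is contracting. This is the sharp form of the theorem of Hume and Whittaker.

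The condition accounts for two obstructions. A component may be a solenoid, as happens for $A=(3)$ and $B=(2)$. Less obviously, a circle may be a limit of circles that wind around it several times; Example~\ref{ex:winding} is a non-planar limit space all of whose components are circles. To show that nothing else can go wrong, we prove a planarity criterion for arbitrary compact metric spaces whose components are points and circles. It rests on ideas of Bing \cite{Bing} and Sieklucki \cite{Sie}. Unlike the embedding in \cite{HW}, ours is not given by a formula.

Limit spaces are usually studied only for contracting actions, where they are automatically Hausdorff \cite{Nek,BBGHSW}. The definition makes sense in general, however, and a non-contracting action can have a planar limit space. To cover every pair we characterise the Hausdorff property in terms of $A$ and $B$ as well. For example, with $A=(a)$ and $B=(b)$, the limit space is planar exactly when $a\mid b$, or $b\mid a$, or $|b|>2a$.

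Here is the plan of the paper. Section~\ref{sec:carries} recalls KEP-actions and translates asymptotic equivalence into arithmetic. Section~\ref{sec:hausdorff} characterises the Hausdorff limit spaces, and Section~\ref{sec:bundles} describes their components. Section~\ref{sec:circles} contains the topological criterion, and Section~\ref{sec:planar} combines these results to prove the main theorem.

\section{Katsura-Exel-Pardo actions and their carries}\label{sec:carries}

This section fixes notation; \cite[Sections~2 and~3]{HW} gives more background. We write $\TT=\RR/\ZZ$ and $\Zh=\prod_p\ZZ_p$. The $p$-adic valuation of a rational number, or of the $p$-component of an element of $\Zh$, is denoted $\ord_p$.

\subsection{KEP-actions and their limit spaces}
A \emph{Katsura pair} consists of $A\in M_N(\NN)$ and $B\in M_N(\ZZ)$ with $B_{ij}=0$ whenever $A_{ij}=0$. The graph $E_A$ has vertices $1,\dots,N$, and edges $e_{i,j,m}$ with range $i$ and source $j$ for $0\le m<A_{ij}$. We call $m$ the \emph{digit} of the edge. An infinite cyclic group $\langle g_i\rangle$ acts on the paths with range $i$ by
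\[
g_i^k\cdot(e_{i,j,m}\,\mu)=e_{i,j,m'}\,(g_j^{k'}\cdot\mu),\quad\text{where } kB_{ij}+m=k'A_{ij}+m' \text{ and } 0\le m'<A_{ij}.
\]
The \emph{KEP-action} $(G_B,E_A)$ is the faithful quotient of this action.

We index left-infinite paths by positive integers, $\mu=\cdots\mu_2\mu_1\in E_A^{-\infty}$, and put $\mu[n]=\mu_n\cdots\mu_1$. Two such paths are \emph{asymptotically equivalent}, written $\mu\sim\nu$, if there is a finite set $F\subseteq G_B$ such that, for every $n$, some element of $F$ takes $\mu[n]$ to $\nu[n]$. The \emph{limit space} is $\Jj=\Jj_{G_B,E_A}=E_A^{-\infty}/{\sim}$, and $\theta$ denotes the quotient map. Since $E_A^{-\infty}$ is compact and metrisable, $\Jj$ is Hausdorff exactly when $\sim$ is closed, and it is then compact and metrisable.

Let $\Sigma$ be the space of vertex sequences $v=\cdots v_1v_0$ of left-infinite paths, so that $\mu_n=e_{v_n,v_{n-1},m_n}$. For $v\in\Sigma$, put
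\[
a_n=A_{v_nv_{n-1}},\qquad b_n=B_{v_nv_{n-1}},\qquad v[n,l]=v_n\cdots v_l,
\]
and let $X_v$ be the set of paths with vertex sequence $v$. The action preserves vertices, so there is a continuous map $\pi:\Jj\to\Sigma$ with fibres $\Jj_v=\theta(X_v)$.

\subsection{Ratios along paths}
A \emph{word} is a sequence $w=i_0\cdots i_n$ of vertices, of length $|w|=n\ge0$, with all $A_{i_{t-1}i_t}>0$. Put
\[
A_w=\prod_t A_{i_{t-1}i_t},\qquad B_w=\prod_t B_{i_{t-1}i_t},\qquad \beta(w)=B_w/A_w .
\]
Let $L(w)$ be the least common multiple of the denominators of the numbers $\beta(i_0\cdots i_t)$, $0\le t\le n$. Then $g_{i_0}^k$ fixes a path of $E_A$ with vertex word $w$ if and only if $L(w)\mid k$ \cite[Lemma~18.4]{EP}. If $w$ starts where $x$ ends, the concatenation satisfies
\begin{equation}\label{eq:L}
L(xw)\ZZ=\{k\in L(x)\ZZ \mid k\beta(x)\in L(w)\ZZ\}.
\end{equation}
So $L(xw)$ depends only on $x$ and $L(w)$. It is a multiple of $L(x)$, and it divides both $A_xL(w)$ and $A_wL(x)$. We write $L_n=L_n(v)=L(v[n,0])$. Whether this sequence is bounded depends only on the tail of $v$.

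Let $\Gamma$ be the graph with an edge from $i$ to $j$ whenever $B_{ij}\ne0$. Its paths are the words with $\beta(w)\neq0$. We say $i$ \emph{leads to} $j$ if some path in $\Gamma$ starts at $i$ and ends at $j$. All \emph{cycles} are in $\Gamma$. They have positive length and a base point, and need not be simple. A cycle $\gamma$ is \emph{contracting} if $|\beta(\gamma)|<1$ and \emph{integral} if $\beta(\gamma)\in\ZZ$. Deleting simple cycles one at a time reduces any path to one of length less than $N$, and $\beta$ is multiplicative under such deletions. We refer to this as \emph{deleting cycles}.

Call a vertex \emph{infinite} if it leads to a non-integral cycle. This is equivalent to $(G_B)_i$ being infinite; see \cite[Proposition~3.2]{HW} and \cite[Section~4]{AS}. Call a cycle \emph{wild} if its vertices are infinite and it is not contracting, and put
\[
U=\{i \mid i\text{ leads to a wild cycle}\}.
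\]
In these terms, \cite[Corollary~3.8]{HW} says that $(G_B,E_A)$ is contracting if and only if $U=\emptyset$.

Deleting cycles shows that $L(w)$ is bounded on the paths starting at vertices that are not infinite. It also gives constants $c>0$ and $\lambda<1$ such that
\begin{equation}\label{eq:decay}
|\beta(w)|\le c\lambda^{|w|}\quad\text{if all vertices of the path $w$ are infinite and outside $U$.}
\end{equation}
If the tail of $v$ consists of such paths, then $L_n(v)\to\infty$, because $L(w)\beta(w)$ is a non-zero integer.

\subsection{Carries}
A sequence of \emph{labels} over $v$ is a sequence of integers $\Delta_n$ with $|\Delta_n|<a_n$. Paths $\mu,\nu\in X_v$ with digits $m_n,m'_n$ have labels $\Delta_n=m_n-m'_n$. Every sequence of labels arises in this way, from $m_n=\max\{\Delta_n,0\}$ and $m'_n=\max\{-\Delta_n,0\}$. A \emph{carry} with labels $\Delta$ is a sequence $(k_n)_{n\geq 0}$ in $\ZZ$, $\QQ$, $\RR$ or $\Zh$ satisfying
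\[
a_nk_{n-1}=b_nk_n+\Delta_n .
\]
Carries along finite words are defined in the same way. We read them from left to right, so that $n$ decreases and $k_0$ is the final value. Thus $g_{v_n}^k\cdot\mu[n]=\nu[n]$ if and only if the carry along $v[n,0]$ starting from $k$ consists of integers. Iterating gives
\begin{equation}\label{eq:iterate}
k_l=\beta(v[n,l])\,k_n+\sum_{l<t\le n}\frac{\Delta_t}{a_t}\,\beta(v[t-1,l]).
\end{equation}

Suppose $k_n$ lies in $\ZZ$ or $\Zh$ and we want $k_{n-1}$ to lie there too. If $a_n$ divides $b_nk_n$, then $\Delta_n=0$ is forced, and we call the step \emph{exact}. Otherwise there are exactly two possible labels. They have opposite signs, and the two resulting values differ by $1$. In particular, $b_n=0$ forces $\Delta_n=\dots=\Delta_1=0$.

The choice of sign lets us \emph{steer}. Given $k\in\Zh$, $y\in\QQ$ and a path $w$, we can continue $k$ along $w$ in $\Zh$ so that the rational carry starting from $y$ with the same labels ends with absolute value at least $|\beta(w)y|$. At each inexact step we choose the label having the sign of $b_n$ times the current rational value.

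A cycle is \emph{active} if some integer carry along it starts and ends with the same non-zero value. Every cycle $\gamma$ with $|\beta(\gamma)|\le1$ has an active power. If $|\beta(\gamma)|=1$, use the carry along $\gamma^2$ that starts from $A_\gamma$ with zero labels. If $|\beta(\gamma)|<1$, steering from $k=y=1$ produces a bounded sequence of non-zero integers, which must repeat at the base point.

\begin{lem}\label{lem:carry}
Let $\mu,\nu\in X_v$ have labels $\Delta$.
\begin{enumerate}
\item The paths $\mu[n]$ and $\nu[n]$ lie in the same orbit for every $n$ if and only if $\Delta$ labels a $\Zh$-carry. This is a closed condition on pairs in $E_A^{-\infty}$. It follows from $\mu\sim\nu$, and is equivalent to $\mu\sim\nu$ when $L_n$ is bounded.
\item If $\Delta$ labels a bounded integer carry, then $\mu\sim\nu$. The converse holds when $L_n\to\infty$.
\item If $\mu\sim\nu$, $\mu\ne\nu$ and $L_n$ is unbounded, then $v[n',n]$ is an active cycle for some arbitrarily large $n<n'$.
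\end{enumerate}
\end{lem}

\begin{proof}
Integer carries of every finite length yield a $\Zh$-carry, by compactness. Conversely, given a $\Zh$-carry, replace $k_n$ by an integer congruent to it modulo $a_1\cdots a_n$. By \eqref{eq:iterate} the resulting carry along $v[n,0]$ lies in $\Zh\cap\QQ=\ZZ$. The exponents taking $\mu[n]$ to $\nu[n]$ form a coset of $L_n\ZZ$ when there are any. This proves (1), and the first part of (2) is clear.

Suppose $\mu\sim\nu$, and choose a bounded sequence of integers with $g_{v_n}^{k_n}\cdot\mu[n]=\nu[n]$. The integers $(b_nk_n+\Delta_n)/a_n$ and $k_{n-1}$ are congruent modulo $L_{n-1}$, and differ by at most a constant $K$. They are therefore equal whenever $L_{n-1}>K$. If $L_n\to\infty$, then the tail of $(k_n)$ is a carry, and continuing it to the right proves (2).

In (3), the inequality $L_n\le a_nL_{n-1}$ shows that $L_n>K$ on arbitrarily long intervals, arbitrarily far out. On these intervals $(k_n)$ is a carry. As $\mu\ne\nu$, both $k_n$ and $b_n$ are non-zero for large $n$. The pair $(v_n,k_n)$ repeats in any long enough interval, which gives an active cycle.
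\end{proof}

\section{Hausdorff limit spaces}\label{sec:hausdorff}

A planar space is Hausdorff, so our first task is to decide when $\sim$ is closed. The three conditions below concern only cycles in $U$, and so are vacuous for contracting actions.

\begin{thm}\label{thm:hausdorff}
Let $(A,B)$ be a Katsura pair. Then $\Jj$ is Hausdorff if and only if the following hold.
\begin{itemize}
\item[(H1)] No cycle in $U$ is active.
\item[(H2)] Every integral cycle in $U$ has a rotation $\gamma$ with $L(\gamma)=1$.
\item[(H3)] Suppose $\gamma$ is a cycle in $U$ with $L(\gamma)=1$, $w$ is a path in $\Gamma$ starting at the base of $\gamma$, and $q$ is a prime that divides the denominator of $\beta(w)$ but does not divide $\beta(\gamma)$. Then $w$ does not end in $U$, and $\ord_q\beta(\eps)>0$ for every non-integral cycle $\eps$ that shares a vertex with $w$.
\end{itemize}
\end{thm}

\begin{exm}
For $b\ne0$, let
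\[
A=\begin{pmatrix}1&3&0\\0&0&1\\0&0&2\end{pmatrix}\quad\text{and}\quad B=\begin{pmatrix}2&1&0\\0&0&b\\0&0&1\end{pmatrix}.
\]
Then $U=\{1\}$, and the loop at $1$ doubles every integer carry, so (H1) and (H2) hold. The only prime relevant to (H3) is $q=3$. The path $123$ has ratio $b/3$ and meets the loop at $3$, which has ratio $1/2$. It follows that $\Jj$ is Hausdorff if and only if $3\mid b$.\qed
\end{exm}

\subsection{Necessity}
Call a $\Zh$-carry over $v$ \emph{admissible} if it is a bounded integer carry or if $L_n(v)$ is bounded. Admissibility is preserved when a carry is truncated or continued at its right end. By Lemma~\ref{lem:carry}, the labels of an admissible carry are those of an equivalent pair. If $\eps$ is a non-integral cycle, then $L_n(\eps^\infty w)\to\infty$. Hence, when $\Jj$ is Hausdorff, we have the following principle.
\begin{itemize}
\item[$(*)$] If $v^j\to\eps^\infty w$ with $\eps$ non-integral, and the labels of admissible carries over $v^j$ converge to $\Delta$, then $\Delta$ labels a bounded integer carry over $\eps^\infty w$.
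\end{itemize}
Let $\Kk_i^p\subseteq\ZZ_p$ be the set of $p$-components of the final values of admissible carries with $v_0=i$.

\begin{lem}\label{lem:finite}
Suppose $\Jj$ is Hausdorff, $\eps$ is a cycle based at $i$, and the prime $p$ divides the denominator of $\beta(\eps)$. Then $\Kk_i^p$ is a finite subset of $\QQ$.
\end{lem}

\begin{proof}
Put $\beta=\beta(\eps)$, so that $|\beta|\neq1$. Call one traversal of $\eps$ a \emph{period}, and record carries only at the base point. A period sends $k$ to $\beta k+D$, where $D\in\QQ$ depends only on the labels. Let $K=\max|D|/\bigl|1-|\beta|\bigr|$. The values of a bounded integer carry over $\eps^\infty$ lie in $[-K,K]$: all of them if $|\beta|<1$, and all but finitely many if $|\beta|>1$. Since $\ord_p\beta\le-1$,
\begin{equation}\label{eq:congruent}
\text{two $\Zh$-carries with the same labels for $n$ periods start congruent modulo $p^n$.}
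\end{equation}
A \emph{run} is a continuation of an admissible carry ending at $i$ through finitely or infinitely many periods. Let $\kappa_t$ be its value after $t$ periods.

\emph{Case $|\beta|<1$.} Choose $M$ with $p^M>2K$. There is $n_0$ such that, for every finite run of at least $n_0$ periods, the labels in the last $M+1$ periods are those of an integer carry with values in $[-K,K]$. Otherwise a limit of longer and longer counterexamples would contradict $(*)$.

Consider an infinite run, and apply this to its first $t+M+1$ periods for each $t\ge n_0$. By \eqref{eq:congruent} we obtain integers $j_t,j'_{t+1}\in[-K,K]$ with $\kappa_t\equiv j_t$ and $\kappa_{t+1}\equiv j'_{t+1}$ modulo $p^M$, such that the labels of period $t+1$ take $j_t$ to $j'_{t+1}$. The choice of $M$ gives $j'_{t+1}=j_{t+1}$. So $(j_t)_{t\ge n_0}$ is a carry with the same labels as the run, and \eqref{eq:congruent} shows that the $p$-component of $\kappa_{n_0}$ equals $j_{n_0}$. By \eqref{eq:iterate}, the $p$-component of $\kappa_0$ lies in a finite subset of $\QQ$ that does not depend on the run.

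\emph{Case $|\beta|>1$.} We show that $\Kk_i^p\subseteq\{0\}$. Choose $s$ with $|\beta|^s>K$. Let $\Phi$ be the finite set of $y\in\QQ$ with $|y|>K$ that are reached in $s$ periods by a rational carry starting from an integer in $[-K,K]$. Choose $M>\ord_pB_\eps$ such that
\[
M+s\ord_p\beta>\ord_p(y-j)\quad\text{for all $y\in\Phi$ and all integers $j\in[-K,K]$},
\]
and let $Y=\{k\in\Zh\mid\ord_p(k-j)<M\text{ for all integers }j\in[-K,K]\}$.

We claim that any $k\in\Zh$ with $\ord_pk<\infty$ can be continued to an element of $Y$, using between $1$ and $\ord_pk+1+s$ periods. An exact period lowers the valuation, so an inexact step occurs within $\ord_pk+1$ periods. At each inexact step choose a value prime to $p$, and stop at the end of the first period containing such a step. The value $k'$ reached has $\ord_pk'\le\ord_pB_\eps<M$. If $k'\notin Y$, then $\ord_p(k'-j)\ge M$ for some integer $j$ with $0<|j|\le K$. Continue $k'$ for $s$ periods, steering the rational carry that starts from $j$. The final values $k''$ and $y$ satisfy $y\in\Phi$ and $\ord_p(k''-y)\ge M+s\ord_p\beta$. Hence $\ord_p(k''-j')=\ord_p(y-j')<M$ for every integer $j'\in[-K,K]$. This proves the claim.

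Elements of $Y$ have valuation less than $M$. So if $\Kk_i^p\not\subseteq\{0\}$, there is an infinite run that eventually visits $Y$ at least once in every $M+s$ periods. Choose longer and longer initial segments of it whose labels converge to some $\Delta$. By $(*)$, $\Delta$ labels a bounded integer carry. Let $j_t$ be the value of this carry $t$ periods before its end, and choose $n\ge M$ with $|j_t|\le K$ for all $t\ge n$. A late enough segment has the labels $\Delta$ in its last $n+M+s$ periods, and for some $t\in[n,n+M+s]$ its value $t$ periods before the end lies in $Y$. By \eqref{eq:congruent} that value is congruent to $j_t$ modulo $p^M$, a contradiction.
\end{proof}

\begin{lem}\label{lem:zero}
Suppose $\Jj$ is Hausdorff. For each $i\in U$ there is a prime $p$ with $\Kk_i^p\subseteq\{0\}$. Moreover, every admissible carry has $\Delta_n=0$ whenever $v_{n-1}\in U$.
\end{lem}

\begin{proof}
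The vertex $i$ leads to a wild cycle $\delta$, which leads to a non-integral cycle $\eps$ based at some $j$. Let $p$ divide the denominator of $\beta(\eps)$. Suppose $w$ is a path from any vertex $i'$ to $j$, and $y\in\Kk^p_{i'}$. Continuing along $w$ gives an element $\beta(w)y+D$ of $\Kk_j^p$ with $D\in\QQ$. So $y\in\QQ$ by Lemma~\ref{lem:finite}, and steering shows that
\[
|\beta(w)y|\le\max\{|y'|\mid y'\in\Kk_j^p\}.
\]
If $|\beta(\delta)|=1$, then every multiple of $A_\delta$ is the final value of a bounded integer carry over $\delta^\infty$, which contradicts this bound. So $|\beta(\delta)|>1$. There are then paths $w$ from $i$ to $j$ with $|\beta(w)|$ arbitrarily large, and hence $\Kk_i^p\subseteq\{0\}$.

If $\Delta_n\ne0$, then the step is inexact. The two possible values of $k_{n-1}$ both end admissible carries, and they differ by $1$. This cannot happen if $v_{n-1}\in U$.
\end{proof}

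\begin{proof}[Proof of necessity in Theorem~\ref{thm:hausdorff}]
An active cycle gives a periodic integer carry with non-zero final value. So (H1) follows from Lemma~\ref{lem:zero}.

Suppose the integral cycle $\gamma$ violates (H2), and put $v=\gamma^\infty$ and $\tau=|\gamma|$. Then $L_n$ is bounded, and $L_n>1$ for $n\ge\tau$. If $t>\tau$ and $k_t\in\ZZ\setminus L_t\ZZ$, we can continue to some $k_{t-1}\in\ZZ\setminus L_{t-1}\ZZ$. For an exact step this follows from \eqref{eq:L}, and for an inexact step we can choose between consecutive integers. Starting from $k_n=1$ we thus reach $k_\tau\notin L_\tau\ZZ$, and then $\Delta_\tau,\dots,\Delta_1$ cannot all vanish. Letting $n\to\infty$ and using compactness gives an admissible carry with a non-zero label. This contradicts Lemma~\ref{lem:zero}.

Let $\gamma$, $w$ and $q$ be as in (H3). Regard $\ZZ_q$ as the set of elements of $\Zh$ whose other components vanish. Since $L(\gamma)=1$ and $\beta(\gamma)$ is a unit in $\ZZ_q$, every element of $\ZZ_q$ is the final value of an admissible carry over $\gamma^\infty$ with zero labels. Let $h$ be the identity of the ring $\ZZ_q$. As $\beta(w)h\notin\Zh$, any continuation of $h$ along $w$ has a non-zero label. By Lemma~\ref{lem:zero}, $w$ does not end in $U$.

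Now write $w=w_1w_2$, where $w_1$ ends at the base $j$ of a non-integral cycle $\eps$. Continuing the elements of $\ZZ_q$ along $w_1$ shows that $\Kk_j^q$ is infinite. So $\ord_q\beta(\eps)\ge0$ by Lemma~\ref{lem:finite}. Suppose that $\ord_q\beta(\eps)=0$, and let $p\ne q$ divide the denominator of $\beta(\eps)$. Continue $h$ along $w_1\eps^nw_2$ in any way, and let $D^n$ be the rational carry along this path that starts from $0$ and has the same labels. Since $\ord_q\beta(w_1\eps^nw_2)<0$, the $q$-component of \eqref{eq:iterate} shows that the final value of $D^n$ is not an integer.

On the other hand, $D^n$ is the $p$-component of the continuation of $h$. Its values at the base of $\eps$ therefore lie in the finite set $\Kk_j^p$, and all its values lie in a finite set independent of $n$. Along a subsequence, $D^n$ converges to a bounded rational carry $D$ over $\eps^\infty w_2$ with $D_0\notin\ZZ$. By $(*)$ there is a bounded integer carry $k$ with the same labels. The difference $D-k$ takes finitely many values and is multiplied by $\beta(\eps)$ in each period, so it vanishes. This is a contradiction, and (H3) follows.
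\end{proof}

\subsection{Sufficiency}
We begin by recovering the last statement of Lemma~\ref{lem:zero} from the arithmetic conditions.

\begin{lem}\label{lem:vanish}
Suppose \textup{(H2)} and \textup{(H3)} hold and $L_n(v)$ is bounded. Then every $\Zh$-carry over $v$ has $\Delta_n=0$ whenever $v_{n-1}\in U$.
\end{lem}

\begin{proof}
Suppose not. After truncating, we may assume $v_0\in U$ and $\Delta_1\ne0$. Then every $b_n$ is non-zero and every $v_n$ is in $U$. Also $L_n>1$ for $n\ge1$, by Lemma~\ref{lem:carry}(1). Choose $1\le n<n'$ with $(v_n,L_n)=(v_{n'},L_{n'})$. By \eqref{eq:L} the cycle $v[n',n]$ is integral. By (H2) it has a rotation $\gamma=v[t,n]\,v[n',t]$, with $n\le t\le n'$, such that $L(\gamma)=1$. Using \eqref{eq:L} twice,
\[
\frac{L_t}{\gcd(L_t,\beta(\gamma))}=L\bigl(\gamma\,v[t,0]\bigr)=L\bigl(v[t,n]\,v[n',0]\bigr)=L\bigl(v[t,n]\,v[n,0]\bigr)=L_t .
\]
So a prime factor $q$ of $L_t$ does not divide $\beta(\gamma)$. It divides the denominator of some $\beta(v[t,l])$, and $v[t,l]$ ends in $U$. This contradicts (H3).
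\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:hausdorff}]
Suppose that equivalent pairs over $v^j$, with labels $\Delta^j$, converge to a pair $(\mu,\nu)$ over $v$ with labels $\Delta$. We must show $\mu\sim\nu$. By Lemma~\ref{lem:carry}(1) we may assume that $\Delta\neq0$ and that $L_n(v)$ is unbounded. A non-zero label forces all the $b_n$ to its left to be non-zero. So, after discarding finitely many $j$, there is $l$ such that $v[n,l]$ and $v^j[n,l]$ are paths in $\Gamma$ for all $n\geq l$, and $\Delta^j\neq0$. Since $L_n(v)$ is unbounded, we may increase $l$, and discard more $j$, so that all the vertices of these paths are infinite.

Let $n_j$ be the least $n\ge l$ with $v^j_n\in U$, or $\infty$ if there is none. If $n_j=\infty$, then $L_n(v^j)\to\infty$, and we let $D^j$ be a bounded integer carry with labels $\Delta^j$. If $n_j<\infty$, then $v^j_n\in U$ for all $n\ge n_j$. In this case $L_n(v^j)$ is bounded, by (H1) and Lemma~\ref{lem:carry}(3), and so $\Delta^j_n=0$ for $n>n_j$ by Lemma~\ref{lem:vanish}. We then let $D^j$ be the rational carry with labels $\Delta^j$ that vanishes for $n\ge n_j$.

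In both cases \eqref{eq:decay} and \eqref{eq:iterate} bound $|D^j_n|$ independently of $j$ and $n$. If, for each $n$, the number $D_n^j$ is an integer for all large $j$, then a subsequence converges to a bounded integer carry with labels $\Delta$, and we are done.

Suppose otherwise. Only primes dividing non-zero entries of $A$ can occur in the denominators. So, after passing to a subsequence, there are $n$ and a prime $q$ with $\ord_qD^j_n<0$ for all $j$. In particular, $n<n_j<\infty$. If $k^j$ is a $\Zh$-carry with labels $\Delta^j$, then $k^j_n-D^j_n=\beta(v^j[t,n])k^j_t$ for $t\ge n_j$. Hence $v^j[t,n]$ is a path in $\Gamma$ and
\begin{equation}\label{eq:deficit}
\ord_q\beta(v^j[t,n])<0\quad\text{for all }t\ge n_j .
\end{equation}

We claim that, for some $j$ and some $t\geq n$, the vertex $v^j_t$ lies on a non-integral cycle $\eps$ with $\ord_q\beta(\eps)\le0$. This is clear if one of these vertices lies on a cycle with $\ord_q\beta<0$, so assume none does. Deleting cycles then gives a constant $c'$ with $\ord_q\beta(v^j[t,t'])\ge-c'$ for all $j$ and all $t\ge t'\ge n$. Together with \eqref{eq:deficit}, this gives $|\ord_q\beta(v^j[t,n])|\le c'$ for all $t\ge n$, and the same bound holds for $v$. Thus the pair $(v_t,\ord_q\beta(v[t,n]))$ takes finitely many values. Since $L_t(v)$ is unbounded, there is a prime $p$ for which the numbers $\ord_p\beta(v[t,t'])$, $t\ge t'\ge n$, are unbounded below. Successively deleting from $v[t,t']$ the segments at whose ends the pair agrees leaves a path of bounded length. So, for suitable $t$ and $t'$, one of the deleted cycles $\eps$ has $\ord_p\beta(\eps)<0$ and $\ord_q\beta(\eps)=0$. As $v^j\to v$, this proves the claim.

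Fix such a $j$. The sequence $L_t(v^j)$ is bounded, so by \eqref{eq:deficit} the triple
\[
\bigl(v^j_t,\ L_t(v^j),\ \ord_q\beta(v^j[t,n])\bigr),\qquad t\ge n_j,
\]
takes finitely many values. It therefore agrees at some arbitrarily large $t<t'$. The cycle $v^j[t',t]$ lies in $U$, is integral by \eqref{eq:L}, and has ratio prime to $q$. By (H2) it has a rotation $\gamma$ with $L(\gamma)=1$, based at some $v^j_{t''}$ with $t''\geq t$. For large $t$ the path $w=v^j[t'',n]$ meets $\eps$, and by \eqref{eq:deficit} this contradicts (H3).
\end{proof}

\section{Limit spaces as bundles of compact groups}\label{sec:bundles}

Throughout this section $\Jj$ is Hausdorff. Each component of $\Jj$ lies in a fibre of $\pi$, since $\Sigma$ is totally disconnected, so it is enough to describe the fibres.

Let $\Lambda$ be the subgraph of $\Gamma$ induced on the vertices that lie on a path from a contracting cycle to a contracting cycle. Any path with both ends in $\Lambda$ lies in $\Lambda$, and any path in $\Lambda$ extends indefinitely to the left within $\Lambda$. The vertices of $\Lambda$ are infinite. They lie outside $U$, because by (H1) no contracting cycle lies in $U$. So \eqref{eq:decay} holds in $\Lambda$.

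We say that $v\in\Sigma$ \emph{lies in $\Lambda$ from $m$ on} if $v[n,m]$ is a path in $\Lambda$ for all $n\ge m$, and that $v$ is \emph{eventually in $\Lambda$} if this holds for some $m$. In that case, for $\mu\in X_v$ with digits $m_t$, define
\[
x_n(\mu)=\sum_{t>n}\frac{m_t}{a_t}\,\beta(v[t-1,n])\quad\text{and}\quad z_n(\mu)=x_n(\mu)+\ZZ\in\TT .
\]
When every $b_n$ is $1$, the map $z_0$ is the mixed radix expansion used in \cite[Section~6]{HW}. In general $z_0$ loses information, and we keep all the $z_n$. Define the compact group
\[
T_v=\{(z_n)_{n\ge0}\in\TT^{\NN}\mid a_nz_{n-1}=b_nz_n\text{ for all }n\ge1\},
\]
and let $T_{v,n}\subseteq\TT^{n+1}$ be the group defined by the first $n$ of these equations. Finally, put
\[
d_n=d_n(v)=\frac{b_nL_n}{a_nL_{n-1}},
\]
which is an integer by \eqref{eq:L}.

\begin{thm}\label{thm:fibres}
Suppose $\Jj$ is Hausdorff and $v\in\Sigma$.
\begin{enumerate}
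\item If $v$ is not eventually in $\Lambda$, then $\Jj_v$ is totally disconnected.
\item If $v$ is eventually in $\Lambda$, then $z=(z_n)_{n\geq0}$ induces a homeomorphism from $\Jj_v$ onto $T_v$, under which the shift on $\Jj$ becomes $(z_n)\mapsto(z_{n+1})$. The identity component of $T_v$ is the inverse limit of the identity components $T^0_{v,n}\cong\RR/L_n\ZZ$, and $T^0_{v,n}\to T^0_{v,n-1}$ has degree $d_n$. Hence the components of $\Jj_v$ are circles if $|d_n|=1$ for all large $n$, and solenoids otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
(1) If $b_n=0$ infinitely often, then $\sim$ is trivial on $X_v$. Otherwise the tail of $v$ lies in a strongly connected component $S$ of $\Gamma$, and $S$ has no contracting cycle. If the vertices of $S$ are not infinite, then $L_n$ is bounded. If they are infinite, then $S\subseteq U$. In that case (H1) and Lemma~\ref{lem:carry}(3) show that either $\sim$ is trivial on $X_v$ or $L_n$ is bounded.

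When $\sim$ is trivial we have $\Jj_v\cong X_v$. When $L_n$ is bounded, sending $\mu$ to the orbit of $\mu[n]$ defines continuous maps from $\Jj_v$ to finite sets, and these separate points by Lemma~\ref{lem:carry}(1).

(2) By \eqref{eq:decay} the $x_n$ are continuous and uniformly bounded. They satisfy $a_nx_{n-1}=b_nx_n+m_n$, so $z$ maps $X_v$ into $T_v$. For $\mu,\nu\in X_v$, letting $n\to\infty$ in \eqref{eq:iterate} shows that $(x_n(\mu)-x_n(\nu))_n$ is the only bounded real carry with their labels. Since $L_n\to\infty$, Lemma~\ref{lem:carry}(2) shows that $\mu\sim\nu$ if and only if $z(\mu)=z(\nu)$.

To see that $z$ is onto, fix $(\zeta_t)\in T_v$ and $n\ge1$, and lift $\zeta_n$ to $y_n\in[0,1)$. For $t=n,\dots,1$, choose the digit $m_t$ so that $y_{t-1}=(b_ty_t+m_t)/a_t$ lifts $\zeta_{t-1}$. Any $\mu\in X_v$ ending in these digits satisfies
\[
x_t(\mu)-y_t=\beta(v[n,t])\,(x_n(\mu)-y_n),
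\]
which tends to $0$ as $n\to\infty$ with $t$ fixed. So the compact set $z(X_v)$ is dense in $T_v$, and $z$ induces a homeomorphism. The statement about the shift is immediate from the formula for $x_n$.

The last coordinate maps $T_{v,n}$ onto $\TT$ with finite kernel, so $T_{v,n}$ is a one-dimensional compact Lie group. The homomorphism $s\mapsto(\beta(v[n,l])s+\ZZ)_{0\le l\le n}$ from $\RR$ to $T_{v,n}$ has kernel $L_n\ZZ$, and so identifies $\RR/L_n\ZZ$ with $T^0_{v,n}$. In these coordinates the bonding map is $s\mapsto b_ns/a_n$, which has degree $d_n$. An inverse limit of continua is connected, so the identity component of $T_v=\varprojlim T_{v,n}$ is $\varprojlim T^0_{v,n}$. Since $d_n\ne0$ for large $n$, the last statement follows.
\end{proof}

The degrees $d_n$ can be analysed one prime at a time.

\begin{lem}\label{lem:degree}
Suppose $v$ lies in $\Lambda$ from $n$ on, and $p$ is a prime. Then $p\nmid d_t$ for all $t>n$ if and only if $\ord_p\beta(v[t,n])\le\ord_pL_n$ for all $t>n$.
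\end{lem}

\begin{proof}
By the definition of $L_t$,
\[
\ord_pL_t=\max\Bigl\{\ord_pL_n-\ord_p\beta(v[t,n]),\ \max_{n\le l\le t}\bigl(-\ord_p\beta(v[t,l])\bigr)\Bigr\}.
\]
Since $d_{n+1}\cdots d_t=\beta(v[t,n])L_t/L_n$, it follows that
\[
\ord_p(d_{n+1}\cdots d_t)=\max\Bigl\{0,\ \max_{n\le l\le t}\ord_p\beta(v[l,n])-\ord_pL_n\Bigr\}.\qedhere
\]
\end{proof}

\section{Planar embedding of spaces of circles and points}\label{sec:circles}

The argument in this section is purely topological. A \emph{circle} means any space homeomorphic to $\TT$, and degrees of maps between circles are taken up to sign. We use two standard facts. Each component of a compact metric space has a neighbourhood base of clopen sets. A map from a closed subset of such a space into a circle extends to a neighbourhood of that subset.

\begin{thm}\label{thm:topological}
Let $X$ be a compact metric space whose components are points and circles. Then $X$ embeds in the plane if and only if each circle component $C$ has a neighbourhood $V$ and a retraction $r:V\to C$ of degree $0$ or $\pm1$ on every circle component contained in $V$.
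\end{thm}

Any two retractions onto $C$ are uniformly close, and hence homotopic, on a small enough neighbourhood of $C$. So the condition may be tested with any one retraction, provided $V$ is allowed to shrink.

The theorem is modelled on Bing's treatment of circle-like continua \cite{Bing}. The next lemma is one half of a theorem of Sieklucki \cite{Sie}; see also \cite{Sko}. We include a proof for completeness.

\begin{lem}\label{lem:annulus}
If $\varphi:\TT\to\TT$ has degree $0$ or $\pm1$ and $\eta>0$, then there is an embedding $\TT\to\TT\times\RR$ whose first coordinate is within $\eta$ of $\varphi$.
\end{lem}

\begin{proof}
Let $\Phi:\RR\to\RR$ be a lift of $\varphi$. If the degree is $\pm1$, we may reparametrise so that it is $1$. Then $t\mapsto(\Phi(t)+\ZZ,\Phi(t)-t)$ is well defined on $\TT$. It is injective, since equal values at $t$ and $t'$ give $t-t'=\Phi(t)-\Phi(t')\in\ZZ$.

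If the degree is $0$, we may assume that $\Phi$ attains its minimum $m$ at $0$. The arc $t\mapsto(\Phi(t),t)$, $0\le t\le1$, joins $(m,0)$ to $(m,1)$ in the half-plane $x\ge m$. Close it up by an arc whose interior lies in the strip $m-\eta/2<x<m$. Traversing the new arc in a short enough parameter interval gives a Jordan curve whose first coordinate is within $\eta$ of $\Phi$. Rescale the second coordinate so that the curve lies in $\RR\times(0,1)$. Finally, apply $(x,y)\mapsto(x+\ZZ,x+y)$, which is injective on that strip.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topological}]
Suppose $X\subseteq\CC$. By the Schoenflies theorem we may assume that $C$ is the unit circle. The degree of $r(z)=z/|z|$ on a Jordan curve missing $0$ is its winding number about $0$, which is $0$ or $\pm1$.

For the converse, call a map $f:X\to\CC$ \emph{good} if its image lies in a finite disjoint union $Y$ of points and Jordan curves, and each circle component of $X$ is sent either to a point or into one of the curves with degree $0$ or $\pm1$. Constant maps are good. We claim that, for each good $f$ and each $\eta>0$, there is a good $g$ within $\eta$ of $f$ whose fibres have diameter less than $\eta$.

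Choose $\delta<\eta/2$ so that $d(x,y)<\delta$ implies $|f(x)-f(y)|<\eta/2$. Each component has a clopen neighbourhood with a retraction onto that component which moves points by less than $\delta$, and which is constant or has degree $0$ or $\pm1$ on each circle component. By compactness we obtain a clopen partition $X=V_1\sqcup\dots\sqcup V_n$, components $C_t$, and maps $r_t:V_t\to C_t$ with these two properties.

Choose pairwise disjoint neighbourhoods of the components of $Y$: a small disc about each point, and a thin collar $\TT\times(-1,1)$ about each curve. Each $f(C_t)$ lies in one component of $Y$. Assign to $t$ a subdisc, or a subannulus $\TT\times I_t$, of the corresponding neighbourhood, with different indices receiving disjoint sets. If the discs and collars are small and thin enough, then each $C_t$ has an embedding $h_t$ into its assigned set with $|h_t-f|<\eta/2$ on $C_t$. This is clear for a disc or when $C_t$ is a point. In the remaining case it follows from Lemma~\ref{lem:annulus}, because $f$ is good.

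Define $g=h_t\circ r_t$ on $V_t$. Then $g$ is good and $|g-f|<\eta$. Each fibre of $g$ is a fibre of some $r_t$, so it has diameter at most $2\delta<\eta$. This proves the claim.

Let $\mathcal G$ be the closure of the set of good maps in $C(X,\CC)$. The maps whose fibres all have diameter less than $1/n$ form an open subset of $\mathcal G$, which is dense by the claim. By Baire's theorem $\mathcal G$ contains an injective map.
\end{proof}

\section{Planar embedding of KEP limit spaces}\label{sec:planar}

We can now state the main theorem. The graph $\Lambda$ of Section~\ref{sec:bundles} makes sense for any Katsura pair. For a vertex $i$ of $\Lambda$ and a prime $p$, put
\[
h_p(i)=\sup\{\ord_p\beta(w)\mid w\text{ is a path in $\Lambda$ ending at }i\}.
\]
The path of length $0$ shows that $0\le h_p(i)\le\infty$.

\begin{thm}\label{thm:main}
Let $(A,B)$ be a Katsura pair. Then $\Jj_{G_B,E_A}$ embeds in the plane if and only if \textup{(H1)--(H3)} hold, together with the following condition.
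\begin{itemize}
\item[(P)] If $\gamma$ is a simple cycle in $\Lambda$ and $p$ is a prime with $\ord_p\beta(\gamma)\ge0$, then $h_p(i)=0$ for some vertex $i$ of $\gamma$.
\end{itemize}
In particular, the limit space of a contracting KEP-action embeds in the plane if and only if \textup{(P)} holds.
\end{thm}

\begin{rmk}\label{rmk:finite}
Condition (P) implies that $B_\gamma\mid A_\gamma$ for every simple cycle $\gamma$ in $\Lambda$. Indeed, if $\ord_p\beta(\gamma)>0$, then $h_p>0$ at every vertex of $\gamma$. Once this divisibility is known, deleting cycles shows that $h_p$ is finite and is attained on paths of length less than $N$. Moreover, $h_p=0$ unless $p$ divides a non-zero entry of $B$. So (P) is a finite check. By contrast, (H2) and (H3) involve cycles that are not simple, and we do not claim an algorithm for them.
\end{rmk}

\begin{cor}\label{cor:sharp}
Suppose that each non-zero $B_{ij}$ divides $A_{ij}$, as is the case when $B\in M_N(\{-1,0,1\})$. Then the following are equivalent: $\Jj$ embeds in the plane; $\Jj$ is Hausdorff; $(G_B,E_A)$ is contracting.
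\end{cor}

\begin{proof}
Every path has numerator $\pm1$, so (P) holds. A wild cycle has $|\beta|=1$, and so has an active power. Hence (H1)--(H3) hold if and only if $U=\emptyset$.
\end{proof}

For $B\in M_N(\{0,1\})$, regular implies contracting but not conversely \cite[Corollary~3.14 and Example~3.17]{HW}. So Corollary~\ref{cor:sharp} contains \cite[Theorem~7.1]{HW}, and identifies the exact hypothesis needed there. We can also determine the smallest Euclidean space containing $\Jj$.

\begin{cor}
Suppose $\Jj$ is Hausdorff. Then $\Jj$ embeds in $\RR^3$. It embeds in $\RR^2$ if and only if \textup{(P)} holds, and in $\RR$ if and only if $\Gamma$ has no contracting cycle.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:fibres}, the fibres of $\pi$ have dimension at most $1$. As $\Sigma$ is zero-dimensional, $\dim\Jj\le1$, and so $\Jj$ embeds in $\RR^3$ \cite[Theorems~VI.7 and~V.2]{HuWa}. If there is no contracting cycle, then $\Jj$ is totally disconnected and embeds in the Cantor set. Otherwise $\Jj$ contains a circle or a solenoid, and neither embeds in $\RR$.
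\end{proof}

Two examples show the obstructions at work.

\begin{exm}[One vertex]
Let $A=(a)$ and $B=(b)$, with $a\geq1$. If $a\mid b$, then $G_B$ is trivial and $\Jj=E_A^{-\infty}$ is planar.

If $0<|b|<a$, then the action is contracting, and (P) says that $b\mid a$. For $(a,b)=(3,2)$ we have $L_n=3^n$ and $d_n=2$. The last coordinate is $3^n$-to-one on both $T_{v,n}$ and $T^0_{v,n}$, so $T_{v,n}$ is connected. Thus the space of \cite[Example~6.7]{HW}, shown there not to be a circle, is the dyadic solenoid.

If $|b|>a$ and $a\nmid b$, then $U=\{1\}$ and there are no integral cycles. When $|b|<2a$, one step can take $1$ to $\pm1$, so (H1) fails. When $|b|>2a$, each step at least doubles the absolute value of an integer carry, so (H1) holds; here $\Lambda$ is empty.

Therefore $\Jj$ is planar if and only if $a\mid b$, or $b\mid a$, or $|b|>2a$.\qed
\end{exm}

\begin{exm}[Circles winding around a circle]\label{ex:winding}
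For $a\ge2$, let
\[
A=\begin{pmatrix}a&6\\1&2\end{pmatrix}\quad\text{and}\quad B=\begin{pmatrix}1&1\\3&1\end{pmatrix}.
\]
The simple cycles $11$, $22$ and $121$ have ratios $1/a$, $1/2$ and $1/2$. So $\Lambda=\Gamma$, and the action is contracting. It is also regular, by \cite[Proposition~3.10]{HW}. Every path has numerator $1$ or $3$. Hence, for each $v$, the product $d_1\cdots d_n$ divides $3$ by the proof of Lemma~\ref{lem:degree}, and every component of $\Jj$ is a circle.

We have $h_3(1)=1$ and $h_3(2)=0$, while $h_p=0$ for $p\ne3$. So (P) can fail only for the loop at $1$, and $\Jj$ is planar if and only if $3\mid a$. When $3\nmid a$, the circles over the sequences $\cdots222\,1^n$ wind three times around the circle over $\cdots111$, and converge to it as $n\to\infty$.\qed
\end{exm}

The proof of Theorem~\ref{thm:main} requires the degrees of the circles near a given one. If $v$ lies in $\Lambda$ from $m$ on, let $\Sigma_m(v)$ be the closed set of $v'\in\Sigma$ that lie in $\Lambda$ from $m$ on and satisfy $v'[m,0]=v[m,0]$.

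\begin{lem}\label{lem:retraction}
Suppose $\Jj$ is Hausdorff, $v$ lies in $\Lambda$ from $m$ on, and $|d_n(v)|=1$ for all $n>m$. Let $C$ be a component of $\Jj_v$. Then there are a neighbourhood $V$ of $C$ and a retraction $r:V\to C$ with the following property. If $C'\subseteq V$ is a circle component of $\Jj_{v'}$, then the degree of $r$ on $C'$ is $\pm\prod_{n>m}d_n(v')$ when $v'\in\Sigma_m(v)$, and is $0$ otherwise.
\end{lem}

\begin{proof}
Let $Y=\pi^{-1}(\Sigma_m(v))$. By \eqref{eq:decay}, the series defining $x_0,\dots,x_m$ converge uniformly on $\theta^{-1}(Y)$. So $\zeta=(z_0,\dots,z_m)$ defines a continuous map from $Y$ to $T_{v,m}$. By Theorem~\ref{thm:fibres}, it takes $C$ homeomorphically onto a component of $T_{v,m}$. Hence $Y_0=\zeta^{-1}(\zeta(C))$ is clopen in $Y$, and $(\zeta|_C)^{-1}\circ\zeta$ retracts $Y_0$ onto $C$. Extend this map to a neighbourhood of $Y_0$ in $\Jj$. Then restrict it to a compact neighbourhood $V$ of $C$ with $V\cap Y\subseteq Y_0$, and call the result $r$. For $v'\in\Sigma_m(v)$, the formula for the degree follows from Theorem~\ref{thm:fibres}(2).

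The maps $\theta$ and $r$ are uniformly continuous. So there is $m'\ge m$ such that $r(V\cap\theta(Z))\ne C$ whenever $Z\subseteq E_A^{-\infty}$ is a cylinder set of length $m'$. Shrink $V$ so that every $v'\in\pi(V)$ satisfies $v'[m',0]=v[m',0]$.

Let $C'\subseteq V$ be a circle component over some $v'\notin\Sigma_m(v)$. By Theorem~\ref{thm:fibres}(1), $v'$ is eventually in $\Lambda$. A path with both ends in $\Lambda$ lies in $\Lambda$, so we must have $b_n(v')=0$ for some $n>m'$. Equivalent paths in $X_{v'}$ then agree in their last $n$ edges, so these edges are constant on the connected set $C'$. Hence $C'\subseteq\theta(Z)$ for a cylinder set $Z$ of length $m'$. Thus $r|_{C'}$ is not onto, and has degree $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hausdorff}, we may assume that $\Jj$ is Hausdorff, and we must show that it is planar if and only if (P) holds.

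Suppose (P) holds and $v$ lies in $\Lambda$ from $n_0$ on. We claim that, for each prime $p$, there is $n\ge n_0$ with
\begin{equation}\label{eq:absorb}
h_p(v_n)\le\ord_pL_n(v).
\end{equation}
This is clear if $h_p(v_n)=0$ for some $n\ge n_0$. Otherwise, (P) shows that every simple cycle on the vertices $\{v_n\mid n\ge n_0\}$ has $\ord_p\beta\le-1$. Deleting cycles gives $\ord_p\beta(v[n,n_0])\to-\infty$, and hence $\ord_pL_n\to\infty$. Since $h_p$ is finite by Remark~\ref{rmk:finite}, the claim follows.

By Lemma~\ref{lem:degree}, inequality \eqref{eq:absorb} implies that $p\nmid d_t(v')$ for all $v'\in\Sigma_n(v)$ and all $t>n$. We may take $n=n_0$ for all but finitely many primes. So there is $m\geq n_0$ with $|d_t(v')|=1$ for all $v'\in\Sigma_m(v)$ and all $t>m$. Taking $v'=v$, Theorem~\ref{thm:fibres} shows that the components of $\Jj$ are points and circles. Lemma~\ref{lem:retraction} provides the retractions required by Theorem~\ref{thm:topological}, so $\Jj$ is planar.

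Conversely, suppose that $\Jj$ is planar and that (P) fails for $\gamma$ and $p$. No solenoid embeds in the plane \cite{Bing,JWZ}, so the components of $\Jj$ are points and circles. Let $v=\gamma^\infty$, and choose $m$ with $|d_n(v)|=1$ for all $n>m$. Put $S_n=\ord_p\beta(v[n,0])$. Then $S_n\le\ord_p(d_1\cdots d_n)$ is bounded above, so $\ord_p\beta(\gamma)=0$ and $(S_n)$ is periodic. It follows that $\ord_pL_n=\max_{l\le n}S_l-S_n$ vanishes for infinitely many $n\geq m$.

For each such $n$ we have $h_p(v_n)>0$. So there is $v^n\in\Sigma_n(v)$ with $\ord_p\beta(v^n[t,n])>0$ for some $t$. By Lemma~\ref{lem:degree}, $p$ divides $d_t(v^n)$ for some $t>n$. Let $C$ and $C_n$ be the components containing the classes of the paths over $v$ and $v^n$ all of whose digits are $0$. These components are circles. The paths over $v^n$ converge to the path over $v$, so any clopen neighbourhood of $C$ contains $C_n$ for large $n$. By Lemma~\ref{lem:retraction}, a fixed retraction onto $C$ has degree a non-zero multiple of $p$ on all these $C_n$. This contradicts Theorem~\ref{thm:topological}.
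\end{proof}

\end{document}
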